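\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{\mathcal B(X)}
\newcommand{\bbx}{\mathcal B_1(X)}
\newcommand{\wot}{\textup{\texttt{WOT}}}
\newcommand{\sot}{\textup{\texttt{SOT}}}
\newcommand{\sote}{\textup{\texttt{SOT}}\mbox{$^*$}}
\newcommand{\sotb}{\textup{\texttt{SOT}}\mbox{$_*$}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title[Similar operator topologies on reflexive spaces]{Generic contractions and similar operator topologies on reflexive Banach spaces}
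\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a real or complex separable reflexive Banach space. We ask when all topologies on the contractions of $X$ between the Weak and the Strong$^*$ Operator Topology are similar, so that they have the same comeager sets. This fails for $\ell_2$, and Grivaux, Matheron and Menet proved that it holds for the real spaces $\ell_3$ and $\ell_{3/2}$. We prove it for every uniformly convex and uniformly smooth space containing the spaces $\ell_p^n$ uniformly for some $p\neq2$. For $1<p\neq 2<\infty$, this covers commutative and non-commutative $L_p$-spaces, Hardy, Bergman and Sobolev spaces, and all their uniformly convex and uniformly smooth renormings. We also prove it for a typical equivalent norm on an arbitrary separable reflexive space, and we determine the $\ell_p$-sums of finite-dimensional spaces for which it holds. The main step shows that if similarity fails, then $X$ or $X^*$ has an extension property for operators.
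\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Typical contractions and the choice of a topology}
Throughout, $X$ is an infinite-dimensional separable reflexive Banach space, real or complex, and $\bbx$ is the closed unit ball of $\bx$. We write \wot\ and \sot\ for the weak and strong operator topologies, \sotb\ for the topology of strong convergence of the adjoints, and \sote\ for the topology generated by \sot\ and \sotb. Each of the four makes $\bbx$ a Polish space. A property of contractions is \emph{typical} for one of them if it holds on a comeager set.

On the complex Hilbert space, the choice of the topology matters. A \wot-typical contraction is unitary (Eisner \cite{E}), while an \sot-typical one is unitarily equivalent to the backward shift of infinite multiplicity (Eisner and M\'atrai \cite{EM}). Grivaux, Matheron and Menet \cite{GMM1,GMM2} discovered that the other $\ell_p$-spaces behave differently. Two topologies on a set are \emph{similar} if the same sets have non-empty interior for both. Similar topologies have the same comeager sets \cite[Lemma 2.1]{GMM2}. We say that $X$ has \emph{property} (S) if
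\begin{center}
all topologies on $\bbx$ between \wot\ and \sote\ are similar.
\end{center}
The main theorem of \cite{GMM2} states that the real spaces $\ell_3$ and $\ell_{3/2}$ have (S). For general $p\neq2$, that paper splits the four topologies into two similar pairs, and asks whether all four have the same comeager sets. The analogous problem for positive contractions was studied by Gillet \cite{Gi}. We consider the problem for general spaces.

\begin{question}
Which separable reflexive Banach spaces have property (S)?
\end{question}

\subsection{Main results}
Property (S) depends on the norm, and one corner in the unit ball can destroy it (Example \ref{corner}). We call $X$ \emph{regular} if it satisfies one of the following conditions.
\begin{enumerate}
\item[(R1)] $X$ is uniformly convex and uniformly smooth.
\item[(R2)] $X$ has the approximation property, and both $X$ and $X^*$ are strictly convex and have the Kadec--Klee property.
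\end{enumerate}
The Kadec--Klee property means that a sequence in the unit ball which converges weakly to a unit vector converges in norm. Both conditions pass to $X^*$. By classical renorming theorems \cite{DGZ}, $X$ has an equivalent regular norm if it is superreflexive or has the approximation property.

A Banach space is \emph{near-Hilbert} if it has type $p$ for all $p<2$ and cotype $q$ for all $q>2$. By the Maurey--Pisier theorem, this fails exactly when the space contains the spaces $\ell_p^n$ uniformly for some $p\in[1,\infty]\setminus\{2\}$. Following Moreno and Plichko \cite{MP}, a space $Z$ is \emph{extensible} if every bounded operator from a subspace of $Z$ into $Z$ extends to a bounded operator on $Z$. Our main result is the following.

\begin{theorem}\label{A}
Let $X$ be a real or complex regular space. If $X$ is not near-Hilbert, then all topologies on $\bbx$ between \wot\ and \sote\ are similar. More generally, this holds as soon as neither $X$ nor $X^*$ is extensible.
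\end{theorem}

No basis or lattice structure is assumed, and under (R1) no approximation property is needed. Apart from regularity, the hypotheses are isomorphic ones.

\begin{corollary}\label{list}
Let $1<p\neq2<\infty$. The following spaces have \textup{(S)} whenever they are separable and infinite-dimensional, for their usual norm and for every equivalent regular norm:
\begin{enumerate}[\rm(a)]
\item $\ell_p$, its closed subspaces and its quotients;
\item $L_p(\mu)$, the Schatten class $S_p$, and every non-commutative $L_p$-space;
\item the Hardy and Bergman spaces $H^p$ and $A^p$ of the disk, and the Sobolev spaces $W^{k,p}(\Omega)$;
\item $\ell_p(\ell_q)$, $\ell_q(\ell_p)$, $L_p(L_q)$ and $L_q(L_p)$ over $[0,1]$, for $1<q<\infty$.
\end{enumerate}
\end{corollary}

The question from \cite{GMM2} is the first case of (a). Our second result applies to every $X$, including $\ell_2$. The set $\mathbf N(X)$ of equivalent norms on $X$ is a complete metric space for $d(N,N')=\sup_{x\neq0}|\log(N(x)/N'(x))|$.

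\begin{theorem}\label{B}
For every separable reflexive space $X$, the norms $N$ such that $(X,N)$ has \textup{(S)} form a comeager subset of $\mathbf N(X)$.
\end{theorem}

For $\ell_p$-sums we obtain a complete answer, with no regularity assumption.

\begin{theorem}\label{C}
Let $1<p<\infty$ and $X=(\bigoplus_{n\geq0}X_n)_{\ell_p}$, where the $X_n$ are non-zero finite-dimensional normed spaces. Then $X$ fails \textup{(S)} if and only if $p=2$ and all but finitely many $X_n$ are isometric to Hilbert spaces.
\end{theorem}

We do not know whether every regular space which is not isomorphic to $\ell_2$ has (S); see Question \ref{open}.

\subsection{About the proofs}
Two ideas come from \cite[Section 2]{GMM2}. Similarity follows once the points of \wot-\sote\ continuity of the identity map are \sote-dense, and such points can be detected through norming vectors. In \cite{GMM2}, the norming vectors are built by an induction specific to $p=3$. We replace it by a convex minimization over the rank one perturbations $T+\phi\otimes y$ of a contraction $T$, with $y$ fixed. The minimizer stays near $T$ if $T$ is \emph{rigid} (Definition \ref{rigid}). We then obtain rigid contractions from operators $X\to X/G$ which have no lifting of small norm. Such operators exist unless $X^*$ is extensible. Finally, reflexive extensible spaces are near-Hilbert, by a theorem of Castillo and Plichko \cite{CP}.

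\subsection{Organization of the paper}
Section \ref{S2} reduces property (S) to the existence of rigid contractions. Theorem \ref{C}, for which they can be written down explicitly, is proved in Section \ref{S3}. Theorems \ref{A} and \ref{B} are proved in Sections \ref{S4} and \ref{S5}. Section \ref{S6} contains an example, an application and a question.

\subsection{Notation}
The closed unit ball of $X$ is $B_X$, and $p'$ is the exponent conjugate to $p$. For $\phi\in X^*$ and $y\in X$, we write $\phi\otimes y$ for the operator $x\mapsto\phi(x)y$. The annihilators of $G\subseteq X$ and $F\subseteq X^*$ are $G^\perp\subseteq X^*$ and $F_\perp\subseteq X$. If $G$ is a closed subspace, $q_G:X\to X/G$ is the quotient map, so that $\|q_GT\|=\|T^*|_{G^\perp}\|$. The letters $E$ and $F$ denote finite-dimensional subspaces of $X$ and $X^*$ respectively, with $E\neq\{0\}$. The sets
\[
\mathcal V(T,E,F,\eps):=\{S\in\bbx:\ \|(S-T)|_E\|<\eps,\ \|(S-T)^*|_F\|<\eps\}
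\]
form a basis of \sote-neighbourhoods of $T\in\bbx$.

\section{Points of continuity and rigid contractions}\label{S2}

\subsection{The oscillation seminorm}
For $T\in\bbx$ and $x\in X$, put
\[
\omega_T(x):=\inf_{\mathcal W}\ \diam\{Sx:\ S\in\mathcal W\},
\]
where $\mathcal W$ ranges over the \wot-neighbourhoods of $T$ in $\bbx$. As the infimum of a downward directed family of seminorms, $\omega_T$ is a seminorm, and $\omega_T(x)\leq2\|x\|$. The sets $\{T:\omega_T(x)<\delta\}$ are \wot-open. Since \wot\ is metrizable on $\bbx$, if $X$ has the Kadec--Klee property then
\begin{equation}\label{KK}
\|Tx\|=\|x\|\ \Longrightarrow\ \omega_T(x)=0 .
\end{equation}

We say that $X$ has \emph{property} (D) if $\{T\in\bbx:\omega_T(e)<\delta\}$ is \sote-dense for all $e\in X$ and $\delta>0$. It is enough to check this for $e$ in a dense subset of $X$.

\begin{lemma}\label{DS}
If $X$ and $X^*$ have \textup{(D)}, then $X$ has \textup{(S)}.
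\end{lemma}

\begin{proof}
The map $T\mapsto T^*$ is a homeomorphism of $\bbx$ onto $\mathcal B_1(X^*)$, both for \wot\ and for \sote. By separability and Baire's theorem, the contractions $T$ with $\omega_T\equiv0$ and $\omega_{T^*}\equiv0$ are \sote-dense. Every \sote-neighbourhood of such a $T$ is a \wot-neighbourhood of $T$. Hence every non-empty \sote-open set has non-empty \wot-interior, which gives (S).
\end{proof}

\subsection{Rank one perturbations}
Call $T\in\bx$ \emph{tame} if either $X$ is uniformly convex, or $X$ has the Kadec--Klee property and $T$ is compact. Scalar multiples and finite rank perturbations of tame operators are tame.

\begin{lemma}\label{flat}
Let $T$ be tame with $\|T\|=1$, and let $\psi\in X^*$ satisfy $|\psi|\leq\omega_T$. Then, for every $y\in B_X$,
\[
\|T+s\,\psi\otimes y\|\leq1+o(s)\qquad\text{as }s\to0^+.
\]
\end{lemma}

\begin{proof}
Let $\eps>0$. We claim that there is $\eta>0$ such that $\omega_T(x)\leq\eps$ whenever $x\in B_X$ and $\|Tx\|>1-\eta$.

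If $X$ is uniformly convex, choose $\eta$ so that every slice $\{z\in B_X:\re x^*(z)>1-\eta\}$ with $\|x^*\|=1$ has diameter at most $\eps$. Given $x$, take a unit functional $x^*$ with $x^*(Tx)=\|Tx\|$, and use the neighbourhood $\{S:\re x^*(Sx)>1-\eta\}$ of $T$.

In the other case, suppose that $x_n\in B_X$, $\|Tx_n\|\to1$ and $\omega_T(x_n)>\eps$. We may assume that $x_n\to x$ weakly. As $T$ is compact, $\|Tx\|=1=\|x\|$. So $x_n\to x$ in norm, and $\omega_T(x)=0$ by \eqref{KK}. This is a contradiction.

The claim gives $\|T+s\,\psi\otimes y\|\leq\max(1+s\eps,\,1-\eta+2s)$, which equals $1+s\eps$ for small $s$.
\end{proof}

\begin{definition}\label{rigid}
A contraction $T$ is \emph{$(E,F)$-rigid} if there is a non-zero vector $y\in F_\perp$ such that, for all $\phi\in X^*$,
\[
\|T+\phi\otimes y\|\leq1\ \Longrightarrow\ \phi|_E=0 .
\]
\end{definition}

\begin{proposition}\label{key}
Let $T$ be a tame $(E,F)$-rigid contraction. For all $e\in X$ and $\eps>0$, there is $S\in\mathcal V(T,E,F,\eps)$ with $\omega_S(e)=0$.
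\end{proposition}

\begin{proof}
Let $y$ be as in Definition \ref{rigid}. We may assume that $\|y\|=1$ and $\|e\|\leq1$. Put $f(\phi):=\|T+\phi\otimes y\|$. The open set $\{f<1\}$ lies in the proper subspace $E^\perp$, so it is empty. Thus $f\geq1=f(0)$.

For $0<t\leq1/2$, the function
\[
g_t(\phi):=f(\phi)-t\re\phi(e)
\]
is convex and continuous, and $g_t(\phi)\geq\|\phi\|/2-1$. By reflexivity, it attains its minimum at some $\phi_t\in X^*$. From $g_t(\phi_t)\leq g_t(0)=1$ we get
\[
\|\phi_t\|\leq4\qquad\text{and}\qquad1\leq c_t:=f(\phi_t)\leq1+4t .
\]
Every weak cluster point $\phi$ of $(\phi_t)$ as $t\to0$ satisfies $f(\phi)\leq1$, and so vanishes on $E$. Therefore $\|\phi_t|_E\|\to0$. Set $T_t:=c_t^{-1}(T+\phi_t\otimes y)$. Since $y\in F_\perp$, we have $T_t^*=c_t^{-1}T^*$ on $F$. Hence $T_t\in\mathcal V(T,E,F,\eps)$ for small $t$.

Fix such a $t$. By the Hahn--Banach theorem, there is $\psi\in X^*$ with $|\psi|\leq\omega_{T_t}$ and $\psi(e)=\omega_{T_t}(e)$. Lemma \ref{flat}, applied to $T_t$, gives $f(\phi_t+s\psi)\leq c_t+o(s)$. By minimality,
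\[
0\leq g_t(\phi_t+s\psi)-g_t(\phi_t)\leq o(s)-st\,\omega_{T_t}(e)\qquad(s\to0^+).
\]
It follows that $\omega_{T_t}(e)=0$.
\end{proof}

\section{$\ell_p$-sums of finite-dimensional spaces}\label{S3}

Let $X$ be as in Theorem \ref{C}. It has the Kadec--Klee property, and $X^*=(\bigoplus X_n^*)_{\ell_{p'}}$. Let $P_N$ be the canonical projection onto $X_0\oplus\dots\oplus X_N$. We say that $x^*\neq0$ \emph{norms} $x\neq0$ if $x^*(x)=\|x^*\|\,\|x\|$. In that case, since $p'<\infty$, the functional $x^*$ vanishes on every summand in which the coordinate of $x$ is zero.

\begin{lemma}\label{three}
Assume that $p\neq2$, or that infinitely many $X_n$ are not Hilbert spaces. For every $N$, there are non-zero finitely supported vectors $x_1,x_2,x_3\in\ker P_N$ with $x_1+x_2+x_3=0$, and linearly independent functionals $x_1^*,x_2^*,x_3^*$, such that $x_j^*$ norms $x_j$ for each $j$.
\end{lemma}

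\begin{proof}
Take unit vectors $a,b,c$ in three different summands of index greater than $N$, and unit functionals $a^*,b^*,c^*$ norming them. If $p\neq2$, use
\begin{align*}
x_1&=a+b,&x_2&=b+c,&x_3&=-(a+2b+c),\\
x_1^*&=a^*+b^*,&x_2^*&=b^*+c^*,&x_3^*&=-(a^*+2^{p-1}b^*+c^*).
\end{align*}
The functionals are independent because $2^{p-1}\neq2$.

If $p=2$, take a further summand $X_n$, $n>N$, which is not a Hilbert space. For each $v\in X_n$, choose $Jv\in X_n^*$ with $\|Jv\|^2=(Jv)(v)=\|v\|^2$. If $J$ were additive, the parallelogram law would hold in $X_n$. So $J(v+w)\neq Jv+Jw$ for some $v,w$, and we use
\begin{align*}
x_1&=v+a,&x_2&=w+b,&x_3&=-(v+w+a+b),\\
x_1^*&=Jv+a^*,&x_2^*&=Jw+b^*,&x_3^*&=-(J(v+w)+a^*+b^*).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose first that the assumption of Lemma \ref{three} holds. It also holds for $X^*$, so by Lemma \ref{DS} it suffices to show that $X$ has (D).

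We have $P_NAP_N\to A$ in \sote\ for every $A\in\bbx$. So every non-empty \sote-open set contains a set $\mathcal V(A,E,F,\eps)$ with $A=P_NAP_N$, $E=\ran P_N$ and $F=\ran P_N^*$, for some $N$. Take $x_j,x_j^*$ from Lemma \ref{three}, with $\|x_j^*\|=1$. Let $Q:=P_M-P_N$, where $M$ is so large that $Qx_j=x_j$ for all $j$. Then $T:=A+Q$ is a finite rank contraction with $Tx_j=x_j$ and $T^*x_j^*=x_j^*$, and $\mathcal V(T,E,F,\eps)=\mathcal V(A,E,F,\eps)$. By Proposition \ref{key}, it remains to see that $T$ is $(E,F)$-rigid.

By linear independence, there is $y\in\ran Q\subseteq F_\perp$ with $x_j^*(y)=1$ for $j=1,2,3$. Suppose that $S:=T+\phi\otimes y$ is a contraction. Then
\[
\bigl|\,\|x_j\|+\phi(x_j)\bigr|=|x_j^*(Sx_j)|\leq\|x_j\|\qquad(j=1,2,3).
\]
So $\re\phi(x_j)\leq0$, with equality only if $\phi(x_j)=0$. As $\sum_j\phi(x_j)=0$, all $\phi(x_j)$ are zero. Thus $S^*x_1^*=x_1^*+\phi$ has norm at most $1$ and takes the value $\|x_1\|$ at $x_1$. Both $x_1^*$ and $x_1^*+\phi$ norm $x_1$, so both vanish on $E$. Hence $\phi|_E=0$.

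\smallskip
In the remaining case, $X=G\oplus_2\ell_2$ with $\dim G<\infty$, and we adapt the usual isometric dilation argument. Let $E\subseteq\ell_2$ satisfy $\dim E>\dim G$. The set
\[
\mathcal F:=\{T\in\bbx:\|T|_E\|\leq1/2\}
\]
has non-empty \sot-interior. We show that its \wot-interior is empty.

Let $T\in\mathcal F$, and choose a unit vector $h\in E$ with $Th\in\ell_2$. Let $\Pi$ be the projection of $X$ onto $\ell_2$, and put
\[
\Delta(x):=\|x\|^2-\|Tx\|^2,\qquad\beta(x):=\langle\Pi x,h\rangle-\langle\Pi Tx,Th\rangle .
\]
For all scalars $t$ we have $0\leq\Delta(x+th)=\Delta(x)+2\re(\bar t\beta(x))+|t|^2\Delta(h)$. Hence $\phi:=\Delta(h)^{-1/2}\beta$ satisfies $|\phi(x)|^2\leq\Delta(x)$, with equality at $x=h$. Let $(e_k)$ be the canonical basis of $\ell_2$. Let $V_n$ be the isometry of $X$ which is the identity on $G$, fixes $e_k$ for $k<n$, and sends $e_k$ to $e_{k+1}$ for $k\geq n$. Then $T_n:=V_nT+\phi\otimes e_n$ is a contraction with $\|T_nh\|=1$. So $T_n\notin\mathcal F$, while $T_n\to T$ in \wot.
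\end{proof}

\section{Regular spaces}\label{S4}

We now prove Theorem \ref{A}. A reflexive space $Z$ is extensible if and only if there is a constant $\lambda$ such that every operator $S$ from a finite-dimensional subspace of $Z$ into $Z$ has an extension to $Z$ of norm at most $\lambda\|S\|$; see \cite{MP} or \cite[Lemma 1.1]{CFM}. We use extensibility in this form.

\subsection{Two facts about liftings}
For a finite-dimensional subspace $G\subseteq X$, we regard $\mathcal B(X,G)$ as a subspace of $\bx$. It is reflexive, so distances to its closed subspaces are attained.

\begin{lemma}\label{small}
Let $G\subseteq X$ be finite-dimensional, and let $C\in\bx$.
\begin{enumerate}[\rm(a)]
\item If $q_GC$ has rank at most $d$, then $\dist(C,\mathcal B(X,G))\leq d\,\|q_GC\|$.
\item If $G_0$ is a subspace of $G$ with $\dim(G/G_0)\leq d$, there is $R\in\mathcal B(X,G)$ which vanishes on $\ker C$ and satisfies $\|q_{G_0}(C+R)\|\leq(1+d)\|q_GC\|$.
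\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(v_i,v_i^*)$ be an Auerbach basis of the range of $q_GC$, and lift each $v_i$ to a unit vector $\tilde v_i\in X$. The operator $C':=\sum_i(v_i^*\circ q_GC)\otimes\tilde v_i$ satisfies $q_GC'=q_GC$ and $\|C'\|\leq d\|q_GC\|$.

(b) Let $\pi$ be a projection of $X/G_0$ onto $G/G_0$ with $\|\pi\|\leq d$, and let $\sigma:G/G_0\to G$ be a linear section. Put $R:=-\sigma\pi q_{G_0}C$. Then $q_{G_0}(C+R)=(I-\pi)q_{G_0}C$, and $\|(I-\pi)\xi\|\leq(1+d)\dist(\xi,G/G_0)$ for all $\xi\in X/G_0$.
\end{proof}

\subsection{Operators with no small lifting}

\begin{lemma}\label{nolift}
Assume that $X^*$ is not extensible. For all $E$, $F$ and $\eps>0$, there are a finite-dimensional subspace $G\subseteq F_\perp$ and a finite rank operator $B:X\to F_\perp$ vanishing on $E$, such that
\[
\|q_GB\|\leq\eps\qquad\text{and}\qquad\dist(B,\mathcal B(X,G))\geq2 .
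\]
\end{lemma}

\begin{proof}
Suppose not. By homogeneity, the inequality
\begin{equation}\label{lift}
\dist(B,\mathcal B(X,G))\leq K\|q_GB\|
\end{equation}
holds with $K=2/\eps$, for all finite-dimensional $G\subseteq F_\perp$ and all finite rank $B:X\to F_\perp$ vanishing on $E$.

We first show that \eqref{lift} holds, with another constant, for every finite-dimensional $G\subseteq X$ and every finite rank $B\in\bx$. Fix a projection $P$ with kernel $E$ and a projection $Q$ onto $F_\perp$. We have $\|q_{Q(G)}QBP\|\leq\|Q\|\|P\|\|q_GB\|$, and every operator from $X$ into $Q(G)$ has the form $QR$ with $R\in\mathcal B(X,G)$. So \eqref{lift} gives $R\in\mathcal B(X,G)$ such that $B_1:=Q(BP+R)$ has norm at most $K_1\|q_GB\|$, where $K_1:=K\|Q\|\|P\|$. Now
\[
B-B_1=B(I-P)+(I-Q)(BP+R)-R .
\]
Thus $q_G(B-B_1)$ has rank at most $d:=\dim E+\dim F$ and norm at most $(1+K_1)\|q_GB\|$. By Lemma \ref{small}(a), \eqref{lift} holds with the constant $K_2:=K_1+d(1+K_1)$.

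Let $W\subseteq X^*$ be finite-dimensional, and let $S:W\to X^*$ satisfy $\|S\|<1$. By reflexivity, $S=B^*|_W$ for some finite rank $B\in\bx$, and $\|q_{W_\perp}B\|=\|S\|<1$. So the compact set $B(B_X)$ is covered by finitely many open balls of radius $1$ with centres in $W_\perp$. The span $G$ of these centres satisfies $\|q_GB\|\leq1$. Choose $R\in\mathcal B(X,G)$ with $\|B+R\|\leq K_2$. Since $R^*$ vanishes on $W$, the operator $(B+R)^*$ extends $S$. Hence $X^*$ is extensible, a contradiction.
\end{proof}

\subsection{Construction of rigid contractions}

\begin{proposition}\label{exist}
Assume that $X$ is regular and that $X^*$ is not extensible. Let $A\in\bx$ satisfy $\|A\|<1$, and suppose that $A$ has finite rank if \textup{(R1)} fails. For all $E$ and $F$, there is a tame $(E,F)$-rigid contraction $T$ with $T|_E=A|_E$ and $T^*|_F=A^*|_F$.
\end{proposition}

\begin{proof}
Let $d:=\dim E$, and choose $\eps>0$ with $\|A\|+(1+d)\eps<1$. Take $G$ and $B$ from Lemma \ref{nolift}, and put
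\[
\mathcal L:=\{R\in\mathcal B(X,G):\ R|_E=0\}.
\]
The continuous function $s\mapsto\dist(A+sB,\mathcal L)$ is less than $1$ at $s=0$ and greater than $1$ at $s=1$. Fix $s\in(0,1)$ where it equals $1$, and choose $T\in A+sB+\mathcal L$ with $\|T\|=1$. The operator $T-A$ has finite rank, vanishes on $E$ and takes its values in $F_\perp$. So only the rigidity of $T$ remains to be proved.

By the Hahn--Banach theorem, there is $\Lambda\in\bx^*$ with
\[
\|\Lambda\|=\Lambda(T)=1\qquad\text{and}\qquad\Lambda|_{\mathcal L}=0 .
\]
For $y\in G$, the functional $\phi\mapsto\Lambda(\phi\otimes y)$ on $X^*$ vanishes on $E^\perp$, which has codimension $d$. Hence
\[
G_0:=\{y\in G:\ \Lambda(\phi\otimes y)=0\text{ for all }\phi\in X^*\}
\]
has codimension at most $d$ in $G$. Lemma \ref{small}(b), applied to $C=sB$, gives $T'\in A+sB+\mathcal L$ with
\[
\|q_{G_0}T'\|\leq\|A\|+(1+d)\eps<1 .
\]
We have $\Lambda(T')=1$, so $\|T'\|\geq1$ and $G_0\neq\{0\}$. Let $y_1,\dots,y_k$ be a basis of $G_0$, and put $\rho(x^*):=\max_i|x^*(y_i)|$. The distance from $x^*$ to $G_0^\perp$ is at most a constant times $\rho(x^*)$, and $\|(T')^*|_{G_0^\perp}\|<1$. So there are $\kappa>0$ and $\theta<1$ such that
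\begin{equation}\label{near}
\|(T')^*x^*\|\leq\theta\qquad\text{if }x^*\in B_{X^*}\text{ and }\rho(x^*)\leq\kappa .
\end{equation}

Suppose that $T$ is not $(E,F)$-rigid. Each $y_i$ lies in $F_\perp$, so there are $\phi_i\neq0$ with $\|T+\phi_i\otimes y_i\|\leq1$. Consider the contractions $T_i:=T+\frac12\phi_i\otimes y_i$ and the weakly compact sets
\[
K_i:=\{x^*\in B_{X^*}:\ |x^*(y_i)|\geq\kappa\}.
\]
For $x^*\in K_i$, the vector $T_i^*x^*$ is the midpoint of two points of $B_{X^*}$ at distance at least $\kappa\|\phi_i\|$ from each other. It follows that $\|T_i^*x^*\|$ is bounded on $K_i$ by a constant less than $1$. Under (R1), this is the uniform convexity of $X^*$. Otherwise $T_i$ has finite rank, so $T_i^*(K_i)$ is compact, and the strict convexity of $X^*$ suffices. Therefore the contraction $T'':=\frac1k\sum_iT_i$ satisfies, for some $\gamma\in(0,1)$,
\begin{equation}\label{far}
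\|(T'')^*x^*\|\leq1-\gamma\qquad\text{if }x^*\in B_{X^*}\text{ and }\rho(x^*)\geq\kappa .
\end{equation}
Also $\Lambda(T'')=1$, because $y_i\in G_0$ for all $i$.

For $0<t<1$, the operator $S:=(1-t)T''+tT'$ thus satisfies $\Lambda(S)=1$. But \eqref{near} and \eqref{far} give
\[
\|S\|\leq\max\bigl(1-t(1-\theta),\ 1-\gamma+t\|T'\|\bigr),
\]
which is less than $1$ for small $t$. This contradicts $\|\Lambda\|=1$.
\end{proof}

\subsection{Extensible spaces are near-Hilbert}
The next result is part of a dichotomy due to Castillo and Plichko \cite{CP}; see also \cite[Theorem 3.1]{CFM}. We include a proof which covers both scalar fields.

\begin{proposition}\label{CP}
An infinite-dimensional separable reflexive extensible space $Z$ is near-Hilbert, and so is $Z^*$.
\end{proposition}

\begin{proof}
Let $p$ be the supremum of the types of $Z$, and $q$ the infimum of its cotypes. We use the following classical results; see \cite{MS,DJT} for the first three.
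\begin{enumerate}[\rm(i)]
\item (Maurey--Pisier) $Z$ contains the spaces $\ell_p^n$ and $\ell_q^n$ uniformly.
\item (Pisier; Figiel and Tomczak-Jaegermann) If $p>1$, then $q<\infty$, $Z$ contains uniformly complemented copies of the spaces $\ell_2^n$, and $Z^*$ has type $r'$ for every $r>q$.
\item (Figiel--Lindenstrauss--Milman) If $1<p<2$, then $\ell_p^n$ has a $2$-Euclidean subspace of dimension at least $c_pn$, whereas the $C$-Euclidean subspaces of $\ell_{p'}^n$ have dimension $O_{C,p}(n^{2/p'})$.
\item (Rosenthal \cite{R}) If $2<q<\infty$, then $\ell_q$ has an uncomplemented subspace isomorphic to $\ell_q$. The complex case follows by complexification.
\end{enumerate}
Let $\lambda$ be the extension constant of $Z$. If $V$ is $c$-isomorphic to a quotient of a finite-dimensional subspace of $Z$, then every operator $S$ from a subspace of $V$ into $Z$ extends to $V$ with norm at most $c\lambda\|S\|$. Indeed, compose $S$ with the quotient map and extend; the extension still vanishes on the kernel of that map.

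Suppose that $p=1$. Every finite-dimensional space is $2$-isomorphic to a quotient of some $\ell_1^n$, so by (i) the previous remark applies to all finite-dimensional $V$, with a fixed $c$. Embed $Z$ in $\ell_\infty$. For each finite-dimensional $V\subseteq\ell_\infty$, extend the inclusion $V\cap Z\to Z$ to $V$. A pointwise weak cluster point of these extensions is a projection of $\ell_\infty$ onto $Z$. This contradicts the Dunford--Pettis property of $\ell_\infty$.

Suppose that $1<p<2$. By (i) and (ii), Hilbert-valued operators on subspaces of $\ell_p^n$ extend with a constant independent of $n$. The Euclidean subspaces of $\ell_p^n$ in (iii) are then uniformly complemented. By duality, $\ell_{p'}^n$ has uniformly Euclidean subspaces of dimension at least $c_pn$, which contradicts (iii). So $p=2$.

Suppose that $q>2$. Let $r>q$, let $U$ be a subspace of $\ell_q^m$, and let $S:U\to\ell_q^n$ be a contraction. Denote by $\kappa(S)$ the least norm of an extension of $S$ to $\ell_q^m$. By (i), there are $j:\ell_q^n\to Z$ and $z_1^*,\dots,z_n^*\in B_{Z^*}$ with $z_i^*(ja)=a_i$ for all $a$, where $\|j\|$ is bounded independently of $n$. For $\epsilon\in\{\pm1\}^n$, let $D_\epsilon$ be the diagonal operator with entries $\epsilon_i$. Extend $jD_\epsilon S$ to an operator $S_\epsilon:\ell_q^m\to Z$ of norm at most $C$, where $C$ depends only on $Z$. The formula
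\[
(\tilde Sv)_i:=\mathbb E_\epsilon\,\epsilon_iz_i^*(S_\epsilon v)
\]
defines an extension of $S$. Since $Z^*$ has type $r'$, for $\|v\|\leq1$ we have
\[
\Bigl|\sum_ib_i(\tilde Sv)_i\Bigr|\leq C\,\mathbb E_\epsilon\Bigl\|\sum_i\epsilon_ib_iz_i^*\Bigr\|\leq C_r\|b\|_{r'}\leq C_r\,n^{1/q-1/r}\|b\|_{q'} .
\]
Thus $\kappa(S)\leq C_rn^{1/q-1/r}$, where $C_r$ depends only on $Z$ and $r$.

We remove this loss by taking tensor powers. By the Hahn--Banach theorem, $\kappa(S)=\langle S,u\rangle$ for some $u\in U\otimes\ell_{q'}^n$ whose projective norm in $\ell_q^m\otimes\ell_{q'}^n$ is at most $1$. Applying $S$ in one variable at a time shows that $S^{\otimes k}$ is a contraction from $U^{\otimes k}\subseteq\ell_q^{m^k}$ into $\ell_q^{n^k}$. Testing its extensions against $u^{\otimes k}$, which has projective norm at most $1$, we get
\[
\kappa(S)^k\leq\kappa(S^{\otimes k})\leq C_r\,n^{k(1/q-1/r)} .
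\]
Letting $k\to\infty$ and then $r\to q$ gives $\kappa(S)\leq1$. By truncation and \wot-compactness, every operator from a subspace of $\ell_q$ into $\ell_q$ now extends to $\ell_q$. This contradicts (iv), so $q=2$.

Finally, $Z^*$ has every type less than $2$ by (ii). It has every cotype greater than $2$ because $p=2$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By Proposition \ref{CP}, if $X$ is not near-Hilbert then neither $X$ nor $X^*$ is extensible. So we assume the latter.

The operators $A$ allowed in Proposition \ref{exist} are \sote-dense in $\bbx$. This is clear under (R1). Under (R2), the reflexive space $X$ has the metric approximation property by Grothendieck's theorem, and the finite rank contractions are then \sote-dense \cite[Section 7.3]{GMM2}. So every non-empty \sote-open set contains some $\mathcal V(A,E,F,\eps)$ with such an $A$. By Proposition \ref{exist}, this set equals $\mathcal V(T,E,F,\eps)$ for a tame $(E,F)$-rigid contraction $T$. Proposition \ref{key} now shows that $X$ has (D). The hypotheses are symmetric in $X$ and $X^*$, so $X^*$ has (D) too, and Lemma \ref{DS} concludes the proof.\hfill$\square$

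\begin{proof}[Proof of Corollary \ref{list}]
Each listed space is uniformly convex and uniformly smooth, and contains an isomorphic copy of $\ell_p$; see \cite{PX} for the non-commutative spaces. So it is regular and not near-Hilbert.
\end{proof}

\begin{remark}
Theorem \ref{A} also applies to some near-Hilbert spaces. A non-trivial twisted Hilbert space is not extensible \cite[Section 3]{CFM}, and its dual is again such a space. Hence the Kalton--Peck space has (S) for every equivalent regular norm.
\end{remark}

\section{Typical norms}\label{S5}

In this section we prove Theorem \ref{B}. Category arguments in the space of norms go back at least to Fabian, Zaj\'\i\v cek and Zizler \cite{FZZ}. The topologies \wot\ and \sote\ on $\bx$ do not depend on the norm $N\in\mathbf N(X)$. We write $\omega^N_T$ for the oscillation seminorm computed in $(X,N)$.

Let $\mathcal V\subseteq\bx$ be \sote-open, let $e\in X$ and let $\delta>0$. Denote by $\mathbf O(\mathcal V)$ the set of norms $N$ for which $\mathcal V$ contains an $N$-contraction. This set is open, since $\mathcal V$ then contains an operator of norm less than $1$. Denote by $\mathbf O(\mathcal V,e,\delta)$ the set of norms $N$ for which $\mathcal V$ contains an $N$-contraction $T$ with $\omega_T^N(e)<\delta$.

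\begin{lemma}\label{opennorm}
The set $\mathbf O(\mathcal V,e,\delta)$ is open.
\end{lemma}

\begin{proof}
Let $N$ and $T$ be as in its definition. There is a \wot-open set $\mathcal W\subseteq\bx$ containing $T$ such that $\{Se:S\in\mathcal W,\ \|S\|_N\leq1\}$ has $N$-diameter $\delta'<\delta$. Choose $c>1$ with $T/c\in\mathcal V$, $T/c^2\in\mathcal W$ and $c^2\delta'<\delta$. If $N'$ is close to $N$, then the two norms, and the two operator norms, differ by a factor at most $c$. So $T/c$ is an $N'$-contraction in $c\mathcal W$. Moreover, for every $N'$-contraction $S\in c\mathcal W$, the operator $S/c$ is an $N$-contraction in $\mathcal W$. Hence $\omega^{N'}_{T/c}(e)\leq c^2\delta'<\delta$.
\end{proof}

\begin{lemma}\label{densenorm}
The set $\mathbf O(\mathcal V,e,\delta)$ is dense in $\mathbf O(\mathcal V)$.
\end{lemma}

\begin{proof}
Locally uniformly convex norms are dense in $\mathbf N(X)$, since $X$ is separable \cite{DGZ,FZZ}. So it is enough to approximate a norm $\|\cdot\|\in\mathbf O(\mathcal V)$ which is strictly convex and has the Kadec--Klee property.

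Take $A\in\mathcal V$ with $a:=\|A\|<1$, and $m\geq2$ with $a^m+2ma^{m-1}<1$. Choose $E$ and $F$ such that $A+R\in\mathcal V$ whenever $R|_E=0$ and $R^*|_F=0$. Let $y\in F_\perp\setminus\{0\}$, and let $\phi\neq0$ vanish on $E$ and on $y,Ay,\dots,A^my$. Put $R:=\phi\otimes y$, with $\phi$ scaled so that $\|A+R\|=1$. Then $\|R\|\leq2$ and $RA^jR=0$ for $0\leq j\leq m$. Hence
\[
\|(A+R)^m\|\leq a^m+2ma^{m-1}<1 .
\]
On a reflexive space, norm-attaining operators are norm-dense (Lindenstrauss \cite{L}). So there is a norm-attaining $T\in\mathcal V$ with $\|T\|=1$ and $\|T^m\|<1$. In particular, $\|T^n\|\to0$.

Choose unit vectors $x\in X$ and $x^*\in X^*$ with $x^*(Tx)=1$. If $|x^*(T^nx)|=1$ for some $n\geq0$ with $n\neq1$, strict convexity gives $T^nx=\zeta Tx$ with $|\zeta|=1$. This is impossible, as $\|T^k\|\to0$. Since $T^nx\to0$, it follows that $\sup_{n\neq1}|x^*(T^nx)|<1$. Therefore, for small $\eta>0$, the vector
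\[
x':=x+\eta\bigl(e-x^*(Te)\,x\bigr)
\]
satisfies $x^*(Tx')=1$ and $|x^*(T^nx')|\leq1$ for all $n\geq0$.

The closed absolutely convex hull $K$ of $\{T^nx':n\geq0\}$ is compact. Let $N$ be the norm with unit ball $B':=\operatorname{conv}(B_X\cup K)$. We have $B_X\subseteq B'\subseteq\|x'\|B_X$, so $N\to\|\cdot\|$ as $\eta\to0$. Also $T(B')\subseteq B'$, and $|x^*|\leq1$ on $B'$. Thus $T$ is an $N$-contraction, and
\[
N(x)=N(Tx)=N(x')=N(Tx')=1 .
\]

The norm $N$ has the Kadec--Klee property. Indeed, let $z_n=t_nb_n+(1-t_n)k_n$ tend weakly to $z$, where $t_n\in[0,1]$, $b_n\in B_X$, $k_n\in K$ and $N(z)=1$. Passing to a subsequence, we may assume that $t_n\to t$, that $k_n$ converges in norm, and that $b_n\to b$ weakly. If $t>0$, then $1\leq N(b)\leq\|b\|$, so $b_n\to b$ in norm. Whether or not $t=0$, we get $z_n\to z$ in norm.

By \eqref{KK}, the seminorm $\omega_T^N$ vanishes at $x$ and $x'$, and hence at $e$. So $N\in\mathbf O(\mathcal V,e,\delta)$.
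\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(z_i)$ and $(z_i^*)$ be dense sequences in $X$ and $X^*$. Pull back a countable basis of $(X\times X^*)^{\mathbb N}$ by the map $T\mapsto(Tz_i,T^*z_i^*)_i$. This gives \sote-open sets $\mathcal V_j\subseteq\bx$ whose traces form a basis for \sote\ on every bounded set. By Lemmas \ref{opennorm} and \ref{densenorm}, the sets $\mathbf O(\mathcal V_j)\setminus\mathbf O(\mathcal V_j,z_i,1/k)$ are nowhere dense. If $N$ lies in none of them, then $(X,N)$ has (D).

The same argument applies to $X^*$. By reflexivity, passing to the dual norm is an isometry of $\mathbf N(X)$ onto $\mathbf N(X^*)$. So, for a comeager set of norms, both $X$ and $X^*$ have (D), and Lemma \ref{DS} applies.
\end{proof}

\section{Additional results}\label{S6}

\subsection{The role of regularity}
In condition (R1), neither uniform convexity nor uniform smoothness is enough by itself.

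\begin{example}\label{corner}
Let $1<p<\infty$ and $c>0$, and let $X$ be $\ell_p$ with the norm $\|x\|:=\|x\|_p+c|x_0|$. Then $X$ is uniformly convex, $X^*$ is uniformly smooth, and both fail (S).
\end{example}

\begin{proof}
Adding a continuous seminorm to a uniformly convex norm preserves uniform convexity. Let $(e_n)$ be the canonical basis. If $T\in\bbx$ and $\|z\|\leq c$, then $x\mapsto T(x-x_0e_0)+x_0z$ is a contraction. The set $\mathcal F:=\{T\in\bbx:\|Te_0\|\leq c/4\}$ has non-empty \sot-interior. For $T\in\mathcal F$ and $n\geq1$, the operators $T+\frac{3c}4e_0^*\otimes e_n$ are therefore contractions outside $\mathcal F$, and they tend to $T$ in \wot. So $X$ fails (S). Taking adjoints shows that $X^*$ fails it too.
\end{proof}

\subsection{Typical properties}
Under (S), results proved for different topologies can be combined. Here is one instance.

\begin{corollary}
Let $X$ be a complex space with the approximation property and property \textup{(S)}. For each of the four topologies, a typical contraction on $X$ is one-to-one, and its range is dense and not closed.
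\end{corollary}

\begin{proof}
Both $X$ and $X^*$ have the metric approximation property. On such a space, an \sot-typical contraction has dense range and is not upper semi-Fredholm \cite[Sections 5 and 7.3]{GMM2}. Applied to $X^*$, the first statement shows that an \sotb-typical contraction on $X$ is one-to-one. By (S), all three properties are typical for each topology. A one-to-one operator which is not upper semi-Fredholm does not have closed range.
\end{proof}

\subsection{A question}
Among regular spaces isomorphic to $\ell_2$, some have (S) and some do not, by Theorem \ref{C}. Our results leave the following problem open.

\begin{question}\label{open}
Does every regular space which is not isomorphic to $\ell_2$ have property (S)?
\end{question}

By Theorem \ref{A}, a counterexample would be near-Hilbert, and either it or its dual would be extensible. By Theorem \ref{B}, it would acquire (S) after an arbitrarily small change of norm.

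\begin{thebibliography}{99}

\bibitem{CFM} J. M. F. Castillo, V. Ferenczi and Y. Moreno, \emph{On uniformly finitely extensible Banach spaces}, J. Math. Anal. Appl. \textbf{410} (2014), 670--686.

\bibitem{CP} J. M. F. Castillo and A. Plichko, \emph{Banach spaces in various positions}, J. Funct. Anal. \textbf{259} (2010), 2098--2138.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{E} T. Eisner, \emph{A ``typical'' contraction is unitary}, Enseign. Math. \textbf{56} (2010), 403--410.

\bibitem{EM} T. Eisner and T. M\'atrai, \emph{On typical properties of Hilbert space operators}, Israel J. Math. \textbf{195} (2013), 247--281.

\bibitem{FZZ} M. Fabian, L. Zaj\'\i\v cek and V. Zizler, \emph{On residuality of the set of rotund norms on a Banach space}, Math. Ann. \textbf{258} (1982), 349--351.

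\bibitem{Gi} V. Gillet, \emph{Similar operator topologies on the space of positive contractions}, preprint.

\bibitem{GMM1} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Does a typical $\ell_p$-space contraction have a non-trivial invariant subspace?}, Trans. Amer. Math. Soc. \textbf{374} (2021), 7359--7410.

\bibitem{GMM2} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Generic properties of $\ell_p$-contractions and similar operator topologies}, arXiv:2207.07938.

\bibitem{L} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{MS} V. D. Milman and G. Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{MP} Y. Moreno and A. Plichko, \emph{On automorphic Banach spaces}, Israel J. Math. \textbf{169} (2009), 29--45.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in: Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

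\bibitem{R} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\end{thebibliography}

\end{document}
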